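\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathbf k}
\newcommand{\OO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\calD}{\mathcal D}
\newcommand{\spp}{\mathsf P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\indx}{index}

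\title{Ramification of algebraic points on curves of positive rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viray and Vogt found that, on many curves of rank $0$, only finitely many primes are totally ramified in the residue fields of points of a given degree. We prove unconditionally that large rank reverses this. On a curve of genus $g$ and index $1$ with simple Jacobian of rank greater than $g(4g-2)$, every splitting profile of degree at least $2g$ occurs at $100\%$ of the primes, with a power saving bound for the exceptions. In arbitrary rank, we show that simultaneous total ramification in all large degrees is governed exactly by the Mordell--Weil sieve. We also show that a rational point allows any finitely many nonarchimedean completions of large degree to be prescribed, and we answer the density and unboundedness questions raised by Viray and Vogt.
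\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a nice curve over a number field $k$. A first step towards describing the residue fields $\kk(x)$ of the closed points of $C$ is to decide how primes can decompose in them. Viray and Vogt \cite{VV} discovered a strong restriction. Suppose that $C$ has index $1$ and no rational point, and that its Jacobian has rank $0$. Then, for every $d$ prime to a fixed integer, the set
\[
\calT_d(C):=\{v : v \text{ is totally ramified in } \kk(x) \text{ for some } x\in C \text{ of degree } d\}
\]
is finite. They leave curves of positive rank for future study.

We show that in large rank the set $\calT_d(C)$ is nearly as large as possible, whether or not $C$ has a rational point.

\begin{theorem}\label{thm:total}
Let $C/k$ be a nice curve of genus $g\geq 2$ and index $1$. Assume that its Jacobian is $k$-simple of rank greater than $g(4g-2)$. Then $\calT_d(C)$ has density $1$ for every $d\geq 2g$.
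\end{theorem}

In particular, the rank hypothesis cannot be removed from \cite[Theorem 1.1]{VV}.

\begin{cor}\label{cor:example}
There are a number field $k$ and a nice curve $C/k$ of genus $2$ and index $1$ such that $C(k)=\emptyset$ and $\calT_d(C)$ has density $1$ for all $d\geq 4$.
\end{cor}

Both statements are special cases of a theorem about arbitrary decomposition types. The first two parts of the next definition follow \cite{VV}.

\begin{definition}\hfill
\begin{enumerate}[label=(\roman*)]
\item A \textsf{splitting profile} is a multiset $\spp=\{(e_1,f_1),\dots,(e_r,f_r)\}$ of pairs of positive integers. Its degree is $\sum e_if_i$. We put $s(\spp)=\sum f_i$ and $e(\spp)=\gcd(e_1,\dots,e_r)$.
\item Let $\calT_\spp(C)$ be the set of finite places $v$ such that, for some closed point $x\in C$, the places of $\kk(x)$ above $v$ have ramification indices and residue degrees given by $\spp$. The profile is \textsf{likely} if this set is infinite.
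\item For a nonzero abelian variety $A/k$, let $\mu(A)$ be the minimum of $\rank B(k)/\dim B$ over the $k$-simple isogeny factors $B$ of $A$.
\end{enumerate}
\end{definition}

A point with profile $\spp$ at a good place reduces to $e(\spp)$ times a divisor. So every good place in $\calT_\spp(C)$ belongs to
\[
\calD_\spp(C):=\{v \text{ good}: D_{\F_v}\in e(\spp)\Pic(C_{\F_v}) \text{ for some } D\in \Pic^{\deg \spp}(C)\}.
\]
Our main theorem says that in large rank this is essentially the only restriction.

\begin{theorem}\label{thm:main}
Let $C/k$ be a nice curve of genus $g\geq1$, and let $\spp$ be a splitting profile whose degree $d$ is at least $2g$ and divisible by $\indx(C)$. Put $s=s(\spp)$ and $\mu=\mu(J_C)$, and assume that
\[
s(\mu+2)>4g.
\]
\begin{enumerate}
\item If $s\geq 2g$, then $\calD_\spp(C)\smallsetminus\calT_\spp(C)$ is finite. If $s<2g$, then it has $O(X^\theta)$ elements of norm at most $X$, where
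\[
\theta=\Bigl(1-\frac{s}{2g}\Bigr)\Bigl(1+\frac2\mu\Bigr)<1.
\]
\item The set $\calD_\spp(C)$ is Frobenian of positive density. It contains all good places if $\indx(C)$ divides $d/e(\spp)$.
\end{enumerate}
In particular, $\spp$ is likely.
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}[label=(\roman*)]
\item If $\mu>4g-2$, the inequality holds for every profile. Taking $\spp=\{(d,1)\}$ gives Theorem~\ref{thm:total}.
\item The theorem does not cover every positive rank. When $s<g$, it is natural to expect that $\mu>0$ is enough, but we cannot prove this.
\item In rank $0$, the finiteness of $\calT_\ell(C)$ yields finiteness of cyclic points of prime degree $\ell$ \cite[Corollary 1.2]{VV}. Theorem~\ref{thm:total} shows that this route is closed in large rank. We do not settle the finiteness of cyclic points there.
\end{enumerate}
\end{remarks}

Theorem~\ref{thm:main} treats one place at a time. When several places are prescribed at once, rational points become relevant again. The next result has no hypothesis on the rank.

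\begin{theorem}\label{thm:grunwald}
For each $g\geq1$ there is an integer $d_0(g)$ such that, for every nice curve $C$ of genus $g$ over a number field $k$, the following conditions satisfy
\[
\textup{(a)}\Longrightarrow\textup{(b)}\Longrightarrow\textup{(c)}\Longleftrightarrow\textup{(d)}.
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item The image of $\prod_{v\nmid\infty}C(k_v)$ in $\prod_{v\nmid\infty}\Pic^1_C(k_v)$ meets the closure of $\Pic^1(C)$.
\item For every $d\geq d_0(g)$, every finite set $S$ of finite places, and all \'etale $k_v$-algebras $E_v$ of degree $d$, there is a degree $d$ point $x\in C$ with $\kk(x)\otimes_k k_v\simeq E_v$ for all $v\in S$.
\item For every sufficiently large $d$ and every finite set $S$ of good places, there is a degree $d$ point $x\in C$ with $\kk(x)$ totally ramified at all $v\in S$.
\item For every finite set $S$ of good places, some class in $\Pic^1(C)$ reduces at each $v\in S$ to the class of a point of $C(\F_v)$.
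\end{enumerate}
\end{theorem}

Condition (d) says that $C$ survives the Mordell--Weil sieve, and (a) is its $v$-adic refinement. Both hold if $C(k)\neq\emptyset$. Thus the residue fields of large degree on a curve with a rational point obey no constraint at any finite set of finite places, including the bad and wildly ramified ones.

Finally, \cite[Section 3.2.3]{VV} asks whether the finite sets $\calT_d(C)$ can be arbitrarily large, and asks for the density of their union over the $d$ prime to a given integer.

\begin{theorem}\label{thm:questions}
Let $C/k$ be a nice curve of genus $g\geq1$ and index $1$, and let $a$ and $m$ be coprime positive integers. Then the union of the sets $\calT_d(C)$ with $d\geq 2g$ and $d\equiv a\pmod m$ has density $1$. Moreover,
\[
\limsup_{\substack{d\to\infty\\ d\equiv a \bmod m}}\ \#\calT_d(C)\cdot\frac{\log\log d}{\log d}\geq\frac1g .
\]
\end{theorem}

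We do not determine the true order of growth of $\#\calT_d(C)$, which is also asked for there.

\subsection{Related work}

\subsubsection{Likely splitting profiles}
Splitting in the fibers of a fixed map $C\to\PP^1$ is described in \cite{BCLV}. In \cite[Sections 4 and 5]{VV}, infinitely many places realizing a profile are obtained by reducing a divisor of suitable shape in a fixed linear system. That mechanism cannot give Corollary~\ref{cor:example}, because for most $d$ no rational class of degree $d$ contains $d$ times a geometric point. Here the linear system varies with the place. Theorem~\ref{thm:grunwald} extends \cite[Proposition 1.10]{VV}, in large degree, from elliptic curves to all curves with a rational point. Our Lemma~\ref{lem:lift} is the lifting argument of \cite[Proposition 4.2]{VV}.

\subsubsection{Reductions of finitely generated groups}
Matthews \cite{Mat} and Gupta--Murty \cite{GM} bound the reduction of a Mordell--Weil group from below by applying the pigeonhole principle to points of small height. For rank $\rho$, this gives about $q^{\rho/(\rho+2)}$ elements at most places of norm $q$. Theorem~\ref{thm:total} needs about $q^{g-1/2}$. We reach this size by replacing the difference of two points with an interpolation determinant. The method is a known one. It combines the idea of Gallagher's larger sieve \cite{Gal} with the determinant method of Heath-Brown and Salberger \cite{HB,Sal}, and nonvanishing comes from Philippon's zero estimate \cite{Phi}.

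\subsubsection{The Mordell--Weil sieve}
Scharaschkin \cite{Sch} related condition (a) to the Brauer--Manin obstruction; see also Stoll \cite{Sto}. The sieve is expected to detect the absence of rational points on every curve of genus at least $2$. Under that expectation, (c) holds exactly when $C(k)\neq\emptyset$. The use of primary components of the Jacobian in Theorem~\ref{thm:questions} is in the spirit of Anderson--Indik \cite{AI}.

\subsubsection{Unlikely intersections}
Proofs of the abelian Zilber--Pink conjecture \cite{OZP} and of Vojta's conjecture \cite{OV} have recently been announced. The former is the hypothesis of the conditional theorems in \cite{VV}. Both conjectures limit coincidences, whereas our task is to produce them, and we use neither.

\subsection{Outline}
Section~\ref{sec:reductions} shows that a Mordell--Weil group of large rank has a large reduction at most places. Section~\ref{sec:profiles} uses Weil's bound to find divisors of prescribed shape in cosets of a large subgroup, and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:example}. Sections~\ref{sec:several} and~\ref{sec:degree} prove Theorems~\ref{thm:grunwald} and~\ref{thm:questions}, and are independent of Section~\ref{sec:reductions}.

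\subsection{Notation}
A curve is \textsf{nice} if it is smooth, projective and geometrically integral. Its index is the greatest common divisor of the degrees of its closed points. We write $\Pic^d_C$ for a component of the Picard scheme, $J_C=\Pic^0_C$, and $\Pic^d(C)\subset\Pic^d_C(k)$ for the classes of $k$-rational divisors. The group $\Pic^0(C)$ has finite index in $J_C(k)$.

For a finite place $v$, we write $\OO_v$ for the integers of $k_v$, $\F_v$ for the residue field, and $q_v=\#\F_v$. A place is \textsf{good} if the variety in question has good reduction there. Reduction of divisor classes is written $D\mapsto D_{\F_v}$. Densities are natural densities, with places ordered by norm.

\section{Reductions of Mordell--Weil groups of large rank}\label{sec:reductions}

For a subgroup $\Gamma\subset A(k)$ and a good place $v$, let $\Gamma_v$ be the image of $\Gamma$ in $A(\F_v)$.

\begin{prop}\label{prop:large}
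Let $A/k$ be an abelian variety of dimension $g\geq1$ with $\mu=\mu(A)>0$, and let $\Gamma\subset A(k)$ have finite index. Then, for $y\geq1$,
\[
\sum_{\substack{v\textup{ good}\\ \#\Gamma_v\leq y}}\log q_v\ll_{A,k,\Gamma} y^{(1+2/\mu)/g}.
\]
\end{prop}

Fix an embedding $A\subset\PP^M$ over $k$. Let $R_n$ be the degree $n$ part of the homogeneous coordinate ring of $A$, so that $\dim R_n\asymp n^g$ for $n\geq1$. Normalize the absolute values $|\cdot|_w$ of $k$ so that the product formula holds and a uniformizer at $v$ has absolute value $q_v^{-1}$. If $P\in A(k)$ has coordinate vector $\mathbf p$, put $h(P)=\sum_w\log\|\mathbf p\|_w$, where $\|\cdot\|_w$ is the maximum norm.

\subsection{Points of small height in general position}
We use the following case of Philippon's zero estimate.

\begin{theorem}[{\cite[Th\'eor\`eme 2.1]{Phi}}]\label{thm:zero}
There is a constant $c_0\geq1$, depending only on $A\subset\PP^M$, with the following property. Let $\Sigma\subset A(\overline k)$ be a finite set containing $0$. Suppose that a nonzero element of $R_n$, with $n\geq 1$, vanishes on the $g$-fold sum $\Sigma+\dots+\Sigma$. Then there is an abelian subvariety $B\subsetneq A_{\overline k}$ such that the image of $\Sigma$ in $A/B$ has at most $c_0n^{\codim B}$ elements.
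\end{theorem}

\begin{lemma}\label{lem:points}
Let $n\geq1$, and let $F_1,\dots,F_N$ be monomials forming a basis of $R_n$. There are points $P_1,\dots,P_N\in\Gamma$ with $h(P_i)\ll n^{2/\mu}$ whose coordinate vectors satisfy $\det(F_j(\mathbf p_i))\neq0$.
\end{lemma}

\begin{proof}
Let $B\subsetneq A_{\overline k}$ be an abelian subvariety, and let $B_0$ be the identity component of the intersection of its Galois conjugates. Then $B_0$ is defined over $k$. A $k$-point of $B$ lies on every conjugate of $B$, so $\Gamma\cap B_0$ has finite index in $\Gamma\cap B$. By Poincar\'e reducibility,
\begin{equation}\label{eq:rank}
\rank \Gamma/(\Gamma\cap B)=\rank (A/B_0)(k)\geq\mu\dim(A/B_0)\geq\mu\codim B.
\end{equation}

Fix generators $\gamma_1,\dots,\gamma_\rho$ of $\Gamma$. Put $T=\lceil(c_0n)^{1/\mu}\rceil$ and
\[
\Sigma=\{a_1\gamma_1+\dots+a_\rho\gamma_\rho: a_i\in\Z,\ 0\leq a_i\leq T\}.
\]
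By \eqref{eq:rank}, the image of $\Sigma$ in $A/B$ has at least $(T+1)^{\mu\codim B}>c_0n^{\codim B}$ elements, for every $B$. Theorem~\ref{thm:zero} shows that evaluation at the points of the $g$-fold sum of $\Sigma$ is injective on $R_n$. Hence some $N$ of these points give a nonzero determinant. They are combinations of the $\gamma_i$ with coefficients at most $gT$, so their heights are $O(T^2)=O(n^{2/\mu})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:large}}
We may discard finitely many places, and so assume that reduction on $A$ is given by reducing projective coordinates. Let $n\geq1$ be minimal with $N:=\dim R_n\geq2y$. Then $n\ll y^{1/g}$. Take $F_j$ and $P_i$ as in Lemma~\ref{lem:points}, and for each place $w$ put
\[
\delta_w=\frac{|\det(F_j(\mathbf p_i))|_w}{\prod_i\|\mathbf p_i\|_w^{\,n}}>0.
\]
This number does not depend on the scaling of the $\mathbf p_i$. We have $\delta_w\leq1$ at finite places, and $\prod_{w\mid\infty}\delta_w\leq(N!)^{[k:\Q]}$. The product formula gives
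\begin{equation}\label{eq:upper}
\sum_{v\nmid\infty}-\log\delta_v\leq n\sum_ih(P_i)+[k:\Q]\log N!\ll Nn^{1+2/\mu}.
\end{equation}

Now suppose that $\#\Gamma_v\leq y$, and scale the $\mathbf p_i$ so that $\|\mathbf p_i\|_v=1$. Two points with the same reduction give rows of $(F_j(\mathbf p_i))$ that are proportional modulo $v$. So this matrix has rank at most $y\leq N/2$ modulo $v$. At least $N/2$ of its elementary divisors over $\OO_v$ are then nonunits, and
\[
-\log\delta_v\geq\tfrac12N\log q_v .
\]
Summing over these $v$ and using \eqref{eq:upper} gives $\sum\log q_v\ll n^{1+2/\mu}\ll y^{(1+2/\mu)/g}$. \qed

\section{Relating likely splitting profiles to large reductions}\label{sec:profiles}

We first find a divisor of the required shape over the residue field, and then lift it to a closed point.

\subsection{Divisors of prescribed shape over finite fields}

\begin{prop}\label{prop:finite}
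For $g,d\geq1$ there is a constant $c=c(g,d)>0$ with the following property. Let $Y/\F_q$ be a nice curve of genus $g$, let $\spp=\{(e_i,f_i)\}$ have degree $d$, and let $D\in\Pic^d(Y)$. Let $H\subset\Pic^0(Y)$ be a subgroup of index at most $cq^{s(\spp)/2}$ such that $D+H$ meets $e(\spp)\Pic(Y)$. Then there are distinct closed points $y_i\in Y$ of degree $f_i$ with
\[
\sum_ie_i[y_i]\in D+H.
\]
\end{prop}

\begin{proof}
Write $s=s(\spp)$, $e=e(\spp)$ and $\iota=[\Pic^0(Y):H]$. Implied constants depend only on $g$ and $d$. Since $1\leq\iota\leq cq^{d/2}$, taking $c$ small forces $q$ to be large.

A nice curve over a finite field has a divisor class of degree $1$. Fix one, and extend each character $\chi$ of $\Pic^0(Y)/H$ to $\Pic(Y)$ by giving it the value $1$ on that class. For $z\in Y(\F_{q^b})$, let $\Tr z\in\Pic^b(Y)$ be the class of the sum of its $b$ Frobenius translates. Put
\[
S_b(\chi)=\sum_{z\in Y(\F_{q^b})}\chi(\Tr z).
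\]
The Riemann hypothesis for curves and their unramified abelian $L$-functions \cite{Wei} gives
\[
S_b(1)=q^b+O(q^{b/2}),\qquad |S_b(\chi)|\leq(2g-2)q^{b/2}\quad(\chi\neq1).
\]

For a profile $\mathsf Q=\{(a_j,b_j)\}$ of degree $d$, let $N(\mathsf Q)$ count the tuples $(z_j)\in\prod_jY(\F_{q^{b_j}})$ with $\sum_ja_j\Tr z_j\in D+H$. By orthogonality,
\begin{equation}\label{eq:orth}
N(\mathsf Q)=\frac1\iota\sum_\chi\overline{\chi(D)}\prod_jS_{b_j}(\chi^{a_j}).
\end{equation}
At most $(d!)^{2g}$ characters have order dividing $d!$. For every other character, all the powers $\chi^{a_j}$ are nontrivial. Therefore
\begin{equation}\label{eq:NQ}
N(\mathsf Q)\ll q^{s(\mathsf Q)}/\iota+q^{s(\mathsf Q)/2}.
\end{equation}

Now take $\mathsf Q=\spp$. If $\chi^e=1$, then $\chi(D)=1$, because $D+H$ meets $e\Pic(Y)$. Each such character, including the trivial one, contributes $\prod_i\#Y(\F_{q^{f_i}})$ to the sum in \eqref{eq:orth}. If the order of $\chi$ divides $d!$ but not $e$, then some $\chi^{e_i}$ is nontrivial and the contribution is $O(q^{s-1/2})$. Hence
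\begin{equation}\label{eq:NP}
N(\spp)\geq\bigl(1-O(q^{-1/2})\bigr)q^s/\iota-O(q^{s/2}).
\end{equation}

It remains to discard the tuples that do not give distinct closed points of the right degrees. If some $z_i$ has degree $f'<f_i$, replace $(e_i,f_i)$ by $(e_if_i/f',f')$. If all the $z_i$ have the right degree but $z_i$ and $z_j$ are conjugate, replace their two pairs by $(e_i+e_j,f_i)$. In either case we obtain a tuple counted by $N(\mathsf Q)$ for a profile with $s(\mathsf Q)\leq s-1$, and each such tuple arises $O(1)$ times. By \eqref{eq:NQ}, we discard $O(q^{s-1}/\iota+q^{(s-1)/2})$ tuples. Since $q^s/\iota\geq q^{s/2}/c$, this is less than the right side of \eqref{eq:NP} when $c$ is small.
\end{proof}

\subsection{Lifting to closed points}
In this subsection, $C/k$ is a nice curve of genus $g\geq1$ and $D$ is a $k$-rational divisor of degree $d\geq2g$. Then $|D|\simeq\PP^{d-g}$ is basepoint free, and the same holds for its reduction at any good place.

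\begin{lemma}\label{lem:lift}
Let $v$ be good. Suppose that $D_{\F_v}\sim\sum_{i=1}^re_iy_i$, where the $y_i$ are distinct closed points of degree $f_i$ and $r<q_v$. Then $|D|(k_v)$ contains a reduced divisor $\Spec(K_1\times\dots\times K_r)$, where $K_i/k_v$ is a field extension with ramification index $e_i$ and residue degree $f_i$.
\end{lemma}

\begin{proof}
Extend $\OO(D)$ to a line bundle $\mathcal L$ on the smooth model over $\OO_v$, and let $\pi$ be a uniformizer. Since $H^1$ vanishes on the special fiber, every section there lifts. Let $\sigma$ lift a section with divisor $\sum e_iy_i$. We look for a section $\tau$ such that $\sigma+\pi\tau\notin\mathfrak m_i^2\mathcal L$ for all $i$, where $\mathfrak m_i$ is the maximal ideal at $y_i$.

This is automatic when $e_i=1$. When $e_i\geq2$, in a local trivialization we have $\sigma\equiv a_i\pi\pmod{\mathfrak m_i^2}$ with $a_i\in\kk(y_i)$, and the condition is $\tau(y_i)\neq-a_i$. Evaluation at $y_i$ is a nonzero $\F_v$-linear map, so the condition excludes at most a fraction $1/q_v$ of the sections on the special fiber. As $r<q_v$, a suitable $\tau$ exists.

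The zero scheme of $\sigma+\pi\tau$ is regular, and it is finite and flat over $\OO_v$. So it is the spectrum of a product of discrete valuation rings, one for each $y_i$. The $i$th ring has residue field $\kk(y_i)$, and its quotient by $\pi$ has length $e_i$. The generic fiber is the required divisor.
\end{proof}

\begin{lemma}\label{lem:global}
Let $S$ be a finite set of finite places, and for each $v\in S$ let $Z_v\in|D|(k_v)$ be reduced. Then there is a closed point $x\in|D|$ with $\Spec(\kk(x)\otimes_kk_v)\simeq Z_v$ for all $v\in S$.
\end{lemma}

\begin{proof}
The universal divisor $I\subset C\times|D|$ is a projective bundle over $C$, so it is integral. The finite map $I\to|D|$ is \'etale over the reduced divisors. By Krasner's lemma, all $k_v$-fibers near $Z_v$ are isomorphic to $Z_v$. Hilbert's irreducibility theorem with weak approximation \cite{Eke} says that the $k$-points of $|D|$ with integral fiber are dense in $\prod_{v\in S}|D|(k_v)$. Any such point close to $(Z_v)$ will do.
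\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Write $e=e(\spp)$ and $\Gamma=\Pic^0(C)$.

(1) Let $v\in\calD_\spp(C)$ with $q_v>d$. Choose a $k$-rational divisor $D$ of degree $d$ whose reduction lies in $e\Pic(C_{\F_v})$. Suppose that $\Gamma_v$ has index at most $c(g,d)q_v^{s/2}$ in $J_C(\F_v)$. Proposition~\ref{prop:finite} gives $\gamma\in\Gamma$ and distinct points $y_i$ of degree $f_i$ with
\[
(D+\gamma)_{\F_v}\sim\sum_ie_iy_i .
\]
Lemmas~\ref{lem:lift} and~\ref{lem:global}, applied to $D+\gamma$, show that $v\in\calT_\spp(C)$. Since $\#J_C(\F_v)\leq(\sqrt{q_v}+1)^{2g}$, it follows that
\[
\#\Gamma_v\ll q_v^{\,g-s/2}\qquad\text{for all } v\in\calD_\spp(C)\smallsetminus\calT_\spp(C).
\]
If $s>2g$, this bounds $q_v$. If $s\leq2g$, the hypothesis forces $\mu>0$. Proposition~\ref{prop:large}, with $y$ a constant multiple of $X^{g-s/2}$, then bounds the number of these places of norm at most $X$ by $O(X^\theta)$. We have $\theta=0$ when $s=2g$. In general, $\theta<1$ is equivalent to $(2g-s)(\mu+2)<2g\mu$, that is, to $s(\mu+2)>4g$.

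(2) Choose representatives $D_1,\dots,D_t$ for the finitely many orbits of $e\Gamma$ on the nonempty set $\Pic^d(C)$. Let $W$ be their preimage under multiplication $[e]\colon\Pic^{d/e}_C\to\Pic^d_C$. This is a nonempty finite \'etale $k$-scheme. Over a finite field, every rational point of the Picard scheme is the class of a rational divisor. So, with finitely many exceptions, $v\in\calD_\spp(C)$ if and only if Frobenius at $v$ fixes a point of $W(\overline k)$. By the Chebotarev density theorem, this Frobenian set has positive density. Finally, if $\indx(C)$ divides $d/e$, then some class in $\Pic^d(C)$ is already divisible by $e$ in $\Pic(C)$. \qed

\subsection{Proof of Corollary~\ref{cor:example}}
Consider the genus $2$ curve
\[
C\colon\ y^2=-(x^3-x+1)(x^3-x+4)
\]
over $\Q$. It has rational divisors of degrees $2$ and $3$, so it has index $1$ over every number field. For $x\in\Z_3$, the right side is congruent to $-1$ modulo $3$. For $x\in\Q_3\smallsetminus\Z_3$, it is $-x^6$ times a square. The points at infinity are defined over $\Q_3(\sqrt{-1})$. Hence $C(\Q_3)=\emptyset$.

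Let $F$ be the maximal algebraic extension of $\Q$ in which $3$ splits completely. This field is large \cite{Pop}, and every nonzero abelian variety over a large field of characteristic $0$ has infinite rank \cite{FP}. Decompose $J_C$ up to isogeny into simple factors over $F$. Choose a number field $k\subset F$ over which this decomposition is defined and each factor $B$ has rank greater than $6\dim B$. Then $\mu(J_{C_k})>6$, and $C(k)=\emptyset$ because $k$ embeds in $\Q_3$. Apply Theorem~\ref{thm:main} with $\spp=\{(d,1)\}$. \qed

\section{Prescribing completions at several places}\label{sec:several}

The main step in Theorem~\ref{thm:grunwald} is the following local statement.

\begin{prop}\label{prop:local}
For each $g\geq1$ there is an integer $d_0(g)\geq2g$ with the following property. Let $K$ be a finite extension of some $\Q_p$, let $C/K$ be a nice curve of genus $g$, and let $x\in C(K)$. Let $E$ be an \'etale $K$-algebra of degree $d\geq d_0(g)$. Then $d[x]$ has a neighborhood $U\subset\Pic^d_C(K)$ such that, for every $K$-rational divisor $D$ with $[D]\in U$, some member of $|D|(K)$ is isomorphic to $\Spec E$.
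\end{prop}

\subsection{Proof of Proposition~\ref{prop:local}}
Over a $p$-adic field, forms of degrees $1,2,\dots,2g-1$ in sufficiently many variables have a nontrivial common zero, and the number of variables needed is bounded in terms of $g$ alone. This is Brauer's theorem \cite{Bra}, combined with Birch's bound for diagonal forms \cite{Bir}, which is independent of the field. Let $d_0(g)\geq 2g$ be such a number of variables. Then there is a nonzero $z_0\in E$ with
\begin{equation}\label{eq:traces}
\Tr_{E/K}(z_0^a)=0\qquad(1\leq a\leq2g-1).
\end{equation}
Let $\beta_1,\dots,\beta_n$ be the distinct nonzero images of $z_0$ under the $K$-homomorphisms $E\to\overline K$, with multiplicities $m_1,\dots,m_n$. Then \eqref{eq:traces} reads $\sum_lm_l\beta_l^a=0$. By the Vandermonde determinant, this is impossible if $n\leq2g-1$. So $n\geq2g$, and $1,z_0,\dots,z_0^{2g-2}$ are linearly independent over $K$.

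Let $t$ be a local parameter at $x$. Choose a basis of regular differentials whose primitives at $x$ have the form
\[
\lambda_j(t)=t^{a_j}+\text{higher order terms},\qquad 1\leq a_1<\dots<a_g\leq2g-1.
\]
Let $R=\Res_{E/K}C_E$. Summing the $d$ conjugates of a point gives morphisms
\[
R\longrightarrow\Sym^d_C\longrightarrow\Pic^d_C,
\]
the first of which is finite. Call the composition $\varphi$. The parameter $t$ identifies a neighborhood of $x$ in $R(K)=C(E)$ with a neighborhood of $0$ in $E$. The logarithm of $J_C$ identifies a neighborhood of $d[x]$ with a neighborhood of $0$ in $K^g$. In these coordinates, $\varphi(z)=(\Tr_{E/K}\lambda_j(z))_j$.

The map
\[
\Phi(\epsilon,z)=\bigl(\epsilon^{-a_j}\Tr_{E/K}\lambda_j(\epsilon z)\bigr)_j
\]
extends analytically to a neighborhood of $(0,z_0)\in K\times E$, with $\Phi(0,z)=(\Tr_{E/K}z^{a_j})_j$. It vanishes at $(0,z_0)$ by \eqref{eq:traces}. Its derivative in $z$ at that point is
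\[
w\longmapsto\bigl(a_j\Tr_{E/K}(z_0^{a_j-1}w)\bigr)_j.
\]
This is surjective, because the $z_0^{a_j-1}$ are independent and the trace form is nondegenerate. By the implicit function theorem, for small $\epsilon\neq0$ there is a $z$ near $z_0$ at which $\Phi(\epsilon,\cdot)$ vanishes and is a submersion. Thus $\varphi$ is smooth at the $K$-point $\epsilon z$, which lies over $d[x]$.

It follows that, for all $[D]$ in some neighborhood $U$ of $d[x]$, the fiber $\varphi^{-1}([D])$ has a $K$-point at which $\varphi$ is smooth. The component $V$ of the fiber through that point has dimension $d-g$, and $V(K)$ is Zariski dense in $V$. The finite map $V\to|D|\simeq\PP^{d-g}$ is surjective, and the general member of $|D|$ is reduced by Bertini's theorem. So some point of $V(K)$ maps to a reduced divisor. That point is a morphism $\Spec E\to C$ which is injective on geometric points. Its image is the required member of $|D|$. \qed

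\subsection{Proof of Theorem~\ref{thm:grunwald}}
Assume (a), and let $(x_v)$ be a family of local points whose classes lie in the closure of $\Pic^1(C)$. Given $d$, $S$ and the $E_v$, let $U_v$ be the neighborhood of $d[x_v]$ from Proposition~\ref{prop:local}. There is a $k$-rational divisor $D_1$ of degree $1$ with $d[D_1]\in U_v$ for all $v\in S$. Lemma~\ref{lem:global}, applied to $dD_1$, gives (b). Taking the $E_v$ to be totally ramified fields shows that (b) implies (c).

Assume (c). Then $C$ has points of two consecutive degrees, so it has a $k$-rational divisor $D_0$ of degree $1$. Given $S$, choose a large $d$ with $d\equiv1\pmod{\#J_C(\F_v)}$ for all $v\in S$. Let $x$ be a point of degree $d$ that is totally ramified at each $v\in S$. It reduces to $dy_v$ for some $y_v\in C(\F_v)$. The class of the degree $1$ divisor $x-(d-1)D_0$ then reduces to
\[
[y_v]+(d-1)\bigl([y_v]-(D_0)_{\F_v}\bigr)=[y_v].
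\]
This proves (d).

Conversely, suppose that $D_1$ has degree $1$ and reduces to the class of $y_v\in C(\F_v)$ for each $v\in S$. For $d\geq2g$, apply Lemma~\ref{lem:lift} to $dD_1$ and the divisors $dy_v$. Here $r=1<q_v$. Lemma~\ref{lem:global} now gives (c). \qed

\section{Totally ramified places as the degree varies}\label{sec:degree}

To prove Theorem~\ref{thm:questions}, we apply Proposition~\ref{prop:finite} to a different subgroup. For a good place $v$, let $H_v\subset J_C(\F_v)$ consist of the elements of order prime to $m$.

\begin{lemma}\label{lem:primary}
The good places $v$ with $[J_C(\F_v):H_v]\leq q_v^{1/4}$ have density $1$.
\end{lemma}

\begin{proof}
Let $\ell\mid m$ be prime, and let $G$ be the image of the absolute Galois group of $k$ acting on the Tate module $T_\ell J_C$. For good $v\nmid\ell$ we have $\#J_C(\F_v)=\det(1-\mathrm{Frob}_v)$. By a theorem of Bogomolov \cite{Bog}, $G$ contains an open subgroup of the scalars $\Z_\ell^\times$. Each coset of this subgroup contains at most $2g$ elements $\gamma$ with $\det(1-\gamma)=0$. So the set of such $\gamma$ has Haar measure $0$ in $G$.

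The measure of $\{\gamma\in G:\ell^n\mid\det(1-\gamma)\}$ therefore tends to $0$ as $n\to\infty$. By the Chebotarev density theorem, so does the density of the $v$ with $\ell^n\mid\#J_C(\F_v)$. Summing over $\ell\mid m$, the upper density of the $v$ with $[J_C(\F_v):H_v]>B$ tends to $0$ as $B\to\infty$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:questions}]
Fix a $k$-rational divisor $D$ of degree $1$. Let $\mathcal V$ be the set of places in Lemma~\ref{lem:primary}, with finitely many small ones removed. For $v\in\mathcal V$, Proposition~\ref{prop:finite} with $\spp=\{(1,1)\}$ gives a point $y_v\in C(\F_v)$ with $[y_v]-D_{\F_v}\in H_v$. If $d\geq2g$ is divisible by $\#H_v$, then $dD_{\F_v}\sim dy_v$. In that case $v\in\calT_d(C)$, by Lemmas~\ref{lem:lift} and~\ref{lem:global}. Since $\#H_v$ is prime to $m$, we may choose such a $d$ congruent to $a$ modulo $m$. This proves the first claim.

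For the second, let $X$ be large and let $\Pi$ be the product of the $\#H_v$ over the $v\in\mathcal V$ with $q_v\leq X$. Let $d$ be the least positive multiple of $\Pi$ that is congruent to $a$ modulo $m$, so that $\Pi\leq d\leq m\Pi$. For large $v\in\mathcal V$ we have $q_v^{1/2}\leq\#H_v\leq(\sqrt{q_v}+1)^{2g}$. The prime ideal theorem gives
\[
X\ll\log d\leq(g+o(1))X .
\]
Every $v\in\mathcal V$ with $q_v\leq X$ lies in $\calT_d(C)$, and so
\[
\#\calT_d(C)\geq(1+o(1))\frac X{\log X}\geq\Bigl(\frac1g+o(1)\Bigr)\frac{\log d}{\log\log d}.\qedhere
\]
\end{proof}

\end{document}
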